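\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\N{\mathbb{N}}
\def\K{\mathbb{K}}
\def\LL{\mathbb{L}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cP{\mathcal{P}}
\def\Gmod{\mathcal{G}_{\lambda}}
\def\Ktld{\widetilde{K}}
\def\Gal{\operatorname{Gal}}

\title[Decoupling and algebraicity for large steps walks]
{Short proofs of decoupling and algebraicity\\ for large steps walks in the quadrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

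\begin{document}

\begin{abstract}
Invariants and decoupling functions are the basic tools for proving that a
model of quadrant walks is algebraic. Bonnet and Hardouin extended them to
models with large steps. They showed by graph homology that every finite orbit
admits a decoupling, and with the help of computer algebra that a weighted model
$\Gmod$ is algebraic, with an excursion series of degree $32$.

In this article, we give short and self-contained proofs of both theorems. The
decoupling comes from a symmetric matrix, the sum of the two averaging operators
of the orbit. The algebraicity comes from the fact that two Laurent polynomials
share three critical values. All computations, including that of the degree for
every complex weight, are done by hand.
\end{abstract}

\maketitle

\section{Introduction}

A weighted model of walks is given by its \emph{step polynomial}
$S(X,Y)=\sum w_{i,j}X^iY^j$, a complex Laurent polynomial in which $w_{i,j}$ is
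the weight of the step $(i,j)$. Weights multiply along a walk. Let $q_n^{(i,j)}$
be the total weight of the $n$-step walks from $(0,0)$ to $(i,j)$ that stay in
$\N^2$. We are interested in the algebraicity of the series
\[
Q(X,Y)=\sum_{i,j,n}q_n^{(i,j)}X^iY^jt^n .
\]
The \emph{kernel polynomial} $\Ktld(X,Y,t)$ is the numerator of $1-tS(X,Y)$.
Informally, a pair of \emph{invariants} is a function of $X$ and a function of
$Y$ that agree modulo $\Ktld$. A fraction \emph{decouples} if, modulo $\Ktld$,
it is the sum of a function of $X$ and a function of $Y$.

\medskip
\noindent\textbf{Walks with small steps.}
Models with steps in $\{-1,0,1\}^2$ are governed by a dihedral group of
birational transformations \cite{BMM}. When this group is finite, Bernardi,
Bousquet-M\'elou and Raschel \cite{BBMR} construct invariants and decide whether
a given fraction decouples. Following a method of Tutte, they use a decoupling
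of $XY$ to reach an equation in one catalytic variable. The general theorem of
Bousquet-M\'elou and Jehanne \cite{BMJ} then yields algebraicity.

\medskip
\noindent\textbf{Walks with large steps.}
Bostan, Bousquet-M\'elou and Melczer \cite{BBMM} defined an \emph{orbit} for
arbitrary steps. They also guessed that certain excursion series $Q(0,0)$ are
algebraic of degree $32$. Up to a reversal of the steps, which does not affect
$Q(0,0)$, two of their models are the cases $\lambda=0,1$ of the model $\Gmod$
given by
\[
S(X,Y)=\frac1{XY}+\frac XY+Y+X^2Y+\lambda X .
\]

Bonnet and Hardouin \cite{BH} equipped the orbit with a Galois action, and
obtained two principal results. The first is the decoupling theorem
\cite[Theorem~5.10]{BH}: when the orbit is finite, a single identity in the
orbit tests and constructs the decouplings of all fractions. Its proof goes
through pseudo-decouplings and the homology of three graphs. The second is the
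algebraicity of $\Gmod$, with the degree $32$ for $Q(0,0)$
\cite[Section~2 and Proposition~A.1]{BH}. Its proof invokes the theorem of
\cite{BMJ}. A Maple session checks the hypothesis of the Invariant Lemma, checks
that the resulting equations are well founded, and performs the eliminations and
factorizations that give the degree.

We know of no other proof of either result. The closest work is Buchacher's
algorithm \cite{Buc}, which decouples one fraction at a time by bounding poles
and solving an ansatz.

\medskip
\noindent\textbf{Content of the paper.}
We reprove both results at full strength. The only prerequisites are linear
algebra, basic Galois theory and Newton polygons.

\begin{itemize}
\item For every $\lambda\in\C$, the model $\Gmod$ is algebraic and $Q(0,0)$ has
degree $32$ (Theorem~\ref{thm:alg}). We use the same invariants as \cite{BH},
but keep the relation between them in the separated form $J(Y)=R(U(Y))$. Here
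$J$ is explicit, $U$ encodes $Q(0,Y)$, and $R$ is a Laurent polynomial with
three unknown coefficients. By the chain rule, the three critical values of $R$
are critical values of $J$. This gives an equation for $Q(0,0)$ directly, with
no computer algebra and no appeal to the theorem of \cite{BMJ}.

\item Every finite orbit admits a decoupling with rational coefficients
(Theorem~\ref{thm:dec}). We give a closed formula for it, whose verification
takes a few lines and involves no path, cycle or pseudo-decoupling. The formula
can always be evaluated by taking traces in $\C(x,y)$ (Corollary~\ref{cor:tr}).
In \cite[Section~5.5]{BH}, algebraic extensions are avoided under a distance
transitivity assumption, which fails for some models.
\end{itemize}

Section~\ref{sec:alg} proves the algebraicity of $\Gmod$, and
Appendix~\ref{app:deg} computes the degree. Independently,
Section~\ref{sec:orbit} recalls with proofs the Galois action on the orbit, and
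Section~\ref{sec:dec} proves the decoupling theorem. We do not revisit the level
lines, the geometric discussion or the further examples of \cite{BH}. References
to that paper follow the numbering of its arXiv version.

\section{A direct proof of algebraicity}\label{sec:alg}

We fix $\lambda\in\C$, possibly zero, and put $\LL=\Q(\lambda)$. A
transcendental value of $\lambda$ accounts for an indeterminate weight.

\begin{thm}\label{thm:alg}
The series $Q(X,Y)$ of the model $\Gmod$ is algebraic over $\LL(X,Y,t)$. The
series $Q(0,0)$ has degree $32$ over $\LL(t)$, and also over $\C(t)$.
\end{thm}

\subsection{The functional equation and the Invariant Lemma}

We build walks by appending steps. The step $(1,-1)$ is forbidden on the
horizontal axis and the step $(-1,-1)$ on both axes, whence
\begin{equation}\label{eq:func}
XY(1-tS)\,Q(X,Y)=XY-t(1+X^2)Q(X,0)-tQ(0,Y)+tQ(0,0).
\end{equation}
We work in the ring $\cR=\LL[[X,Y,t]][1/(XYt)]$ and in its subrings
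\[
\cR_X=\LL[[X,t]][1/t],\qquad \cR_Y=\LL[[Y,t]][1/t].
\]
The polynomial $XYS$ has constant term $1$, so $1/S$ is $XY$ times a series of
$\LL[[X,Y]]$ with constant term $1$. The substitution $t\mapsto1/S$ is therefore
a ring homomorphism from $\cR$ to $\LL[[X,Y]][1/(XY)]$. We write $A\equiv B$
when $A$ and $B$ have the same image.

The next lemma is a variant of \cite[Lemma~2.6]{BM}. It has no hypothesis on the
quotient of $A-B$ by the kernel.

\begin{lem}[Invariant Lemma]\label{lem:inv}
If $A\in\cR_X$ and $B\in\cR_Y$ satisfy $A\equiv B$, then $A=B\in\LL((t))$.
\end{lem}

\begin{proof}
Give $X,Y,t$ the degrees $1,1,2$. Suppose that $A-B\neq0$, and let $D(X,Y,t)$ be
its homogeneous part of lowest degree. The part of that degree in the image of
$A-B$ is $D(X,Y,XY)$. Every monomial $X^iY^jt^n$ of $D$ has $\min(i,j)=0$, so it
can be recovered from $X^{i+n}Y^{j+n}$. Thus no cancellation occurs and
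$D(X,Y,XY)\ne0$, a contradiction. Hence $A=B$, and this series involves neither
$X$ nor $Y$.
\end{proof}

\subsection{A separated equation}

Put $w=XY+1/Y$. Expanding both sides, one checks that
\[
XS=(1+X^2)w+\lambda X^2,\qquad
\frac1{Y^2}+\frac\lambda Y+YS-Y^2=\frac1X-X+\lambda w+w^2 .
\]
The first identity says that $w\equiv r$, where $r=(X/t-\lambda X^2)/(1+X^2)$
lies in $\cR_X$. The second identity and \eqref{eq:func} then give respectively
\begin{align*}
J(Y):=\frac1{Y^2}+\frac\lambda Y+\frac Yt-Y^2
 &\ \equiv\ I(X):=\frac1X-X+\lambda r+r^2,\\
U(Y):=\frac1Y+tQ(0,Y)
 &\ \equiv\ V(X):=r-t(1+X^2)Q(X,0)+tQ(0,0).
\end{align*}
Up to an additive constant, these are the two pairs of invariants of
\cite[Section~2.2]{BH}. Set
\begin{equation}\label{eq:ac}
a=\lambda-2tQ(0,0),\qquad c=V'(0)=\frac1t-t\,\partial_XQ(0,0).
\end{equation}

\begin{prop}\label{prop:sep}
There exists $b\in\LL((t))$ such that
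\[
J(Y)=R(U(Y))\quad\text{and}\quad I(X)=R(V(X)),
\qquad\text{where}\quad R(u)=u^2+au+b+\frac cu .
\]
\end{prop}

\begin{proof}
The series $YU$ is a unit of $\LL[[Y,t]]$, so $1/U\in\cR_Y$. In $J-U^2-aU$ the
terms in $Y^{-2}$ cancel, and so do those in $Y^{-1}$ by the choice of $a$.
Hence
\[
B:=J-U^2-aU-c/U\in\cR_Y .
\]
The series $tV/X$ is a unit of $\LL[[X,t]]$ whose value at $X=0$ is $tc$. So
$c/V-1/X$ lies in $\cR_X$, as do $V$ and $I-1/X$. Hence
\[
A:=I-V^2-aV-c/V\in\cR_X .
\]
Since $I\equiv J$ and $V\equiv U$, we have $A\equiv B$. By Lemma~\ref{lem:inv},
we can take $b=A=B$.
\end{proof}

\subsection{Critical values}

As in the method of \cite{BMJ}, we now differentiate and substitute suitable
Puiseux series for $Y$. Let $\cP$ be the field of complex Puiseux series in $t$.
For elements of $\cP$, the sign $\sim$ means that the leading terms are equal.
The equation $J'(Y)=0$ reads
\begin{equation}\label{eq:crit}
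Y^3=t\,(2+\lambda Y+2Y^4).
\end{equation}
(This quartic also appears in \cite[Appendix~A]{BH}, as the result of an
elimination.) By its Newton polygon, it has a root $y_0\sim1/(2t)$, and three
roots $y_1,y_2,y_3$ whose leading terms are the three cube roots of $2t$. The
critical values $v_i=J(y_i)$ are algebraic over $\LL(t)$ and satisfy
\begin{equation}\label{eq:val}
v_0\sim\frac1{4t^2},\qquad v_i\sim\frac3{y_i^2}\quad(i=1,2,3).
\end{equation}
In particular $v_1,v_2,v_3$ are distinct. For $i=1,2,3$, put
$\varepsilon_i=12v_i-4(v_1+v_2+v_3)$. These three elements sum to zero, so we
can define $g_2$ and $g_3$, both algebraic over $\LL(t)$, by
\begin{equation}\label{eq:g}
(E-\varepsilon_1)(E-\varepsilon_2)(E-\varepsilon_3)=E^3-3g_2E+2g_3 .
\end{equation}

\begin{prop}\label{prop:oct}
The series $a,b,c$ are algebraic over $\LL(t)$, and $a$ is a root of
\[
\Phi(T)=27\,T^8-18g_2T^4-8g_3T^2-g_2^2 .
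\]
\end{prop}

\begin{proof}
Let $i\in\{1,2,3\}$. As $y_i$ is nonzero and has positive valuation, it can be
substituted for $Y$ in $J=R(U)$ and in $J'=R'(U)\,U'$. Since
$U'(y_i)\sim-1/y_i^2$ is nonzero, the element $u_i=U(y_i)$ satisfies
\[
R(u_i)=v_i,\qquad R'(u_i)=0 .
\]
Thus the cubic $u(R(u)-v)=u^3+au^2+(b-v)u+c$ has a multiple root when $v=v_i$.
Its discriminant is a cubic in $v$, of which we now know three distinct roots.
With $W=v-b$, this means
\[
4W^3+a^2W^2-18acW-4a^3c-27c^2=4(v-v_1)(v-v_2)(v-v_3).
\]
The coefficient of $v^2$ gives $v_1+v_2+v_3=3b-a^2/4$. Now put $W=(E-a^2)/12$,
so that $12(v-v_i)=E-\varepsilon_i$, and multiply by $432$. We find
\[
(E-a^2)^2(E+2a^2)-648ac(E-a^2)-1728a^3c-11664c^2=E^3-3g_2E+2g_3,
\]
that is,
\begin{equation}\label{eq:g2g3}
g_2=a^4+a\delta,\qquad 8g_3=8a^6-20a^3\delta-\delta^2,
\qquad\text{where }\delta=216c .
\end{equation}
Multiplying the second equation by $a^2$ and replacing $a\delta$ by $g_2-a^4$
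gives $\Phi(a)=0$. So $a$ is algebraic. Then so is $c$ by the second equation,
and so is $b$ by the expression of $v_1+v_2+v_3$.
\end{proof}

\begin{proof}[Proof of the algebraicity in Theorem~\ref{thm:alg}]
By Propositions~\ref{prop:sep} and~\ref{prop:oct}, $U$ and $V$ are roots of
monic cubics whose coefficients are algebraic over $\LL(X,Y,t)$. Moreover
$Q(0,0)=(\lambda-a)/(2t)$ is algebraic. Hence $Q(0,Y)$ and $Q(X,0)$ are
algebraic, and so is $Q(X,Y)$ by \eqref{eq:func}.
\end{proof}

The degree $32$ is the product of the degrees of \eqref{eq:crit} and of $\Phi$,
as we prove in Appendix~\ref{app:deg}.

\section{The orbit and its Galois action}\label{sec:orbit}

In this section and the next, $S$ is any Laurent polynomial that depends on both
variables. The notions and results of this section come from
\cite[Section~3]{BBMM} and \cite[Sections~3 and~4]{BH}. We include the proofs to
keep the paper self-contained.

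\subsection{Regular fractions}

Let $x,y$ be indeterminates and $\K$ an algebraic closure of $\C(x,y)$. Put
$s=S(x,y)$ and $k=\C(s)$. A fraction of $\C(X,Y,t)$ is \emph{regular} if $\Ktld$
does not divide its reduced denominator. Two regular fractions are
\emph{equivalent} if their difference is $\Ktld$ times a regular fraction. A
regular fraction \emph{admits a Galois decoupling} if it is equivalent to an
element of $\C(X,t)+\C(Y,t)$. A \emph{pair of Galois invariants} is a pair of
equivalent fractions in $\C(X,t)\times\C(Y,t)$.

As a polynomial in $t$ over $\C[X,Y]$, the kernel $\Ktld$ is primitive of degree
one. By Gauss's lemma it is irreducible, and it generates the ideal of
polynomials that vanish at $(x,y,1/s)$. So every regular fraction $H$ has a
value $H_{(x,y)}=H(x,y,1/s)$ in $\C(x,y)$, and two regular fractions are
equivalent exactly when their values agree. Since $\Ktld$ involves both $X$ and
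$Y$, the fields $\C(X,t)$ and $\C(Y,t)$ consist of regular fractions, and they
are mapped isomorphically onto $k(x)$ and $k(y)$. Consequently:
\begin{itemize}
\item $H$ admits a Galois decoupling if and only if $H_{(x,y)}\in k(x)+k(y)$;
\item pairs of Galois invariants correspond to elements of $k(x)\cap k(y)$.
\end{itemize}
By Gauss's lemma again, $\Ktld(x,Y,1/s)$ is irreducible over $k(x)$. Thus $\K$
is an algebraic closure of $k(x)$, and the solutions $v$ of $S(x,v)=s$ are the
conjugates of $y$ over $k(x)$. The same holds with the two variables exchanged.

\subsection{The group of the walk}

Consider the pairs $(u,v)\in(\K^*)^2$ with $S(u,v)=s$. Two of them are
\emph{$x$-adjacent} if they have the same first coordinate, and
\emph{$y$-adjacent} if they have the same second coordinate. The \emph{orbit}
$\cO$ is the connected component of $e=(x,y)$ in the resulting graph. Its
coordinates generate over $k$ a field denoted by $k(\cO)$.

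\begin{prop}\label{prop:gal}
The field $k(\cO)$ is Galois over $k(x)$ and over $k(y)$. The group $G$
generated by $G_x=\Gal(k(\cO)|k(x))$ and $G_y=\Gal(k(\cO)|k(y))$ acts faithfully
and transitively on $\cO$, and preserves both types of adjacency.
\end{prop}

\begin{proof}
An automorphism of $\K$ over $k$ acts coordinatewise on the above graph and
preserves both adjacencies. If it fixes $x$ or $y$, it sends $e$ to a pair
adjacent to $e$, and so it stabilizes $\cO$. Hence $k(\cO)$ is normal over
$k(x)$ and over $k(y)$, and $G$ acts on $\cO$. The action is faithful because
the coordinates generate $k(\cO)$. By the description of the conjugates of $x$
and $y$, the set $G\cdot e$ contains all neighbours of $e$. Being stable under
$G$, it contains the neighbours of each of its elements, so it equals $\cO$.
\end{proof}

The following result goes back to Fried \cite{Fri}; see \cite[Theorem~4.3]{BH}.
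It explains the finiteness hypothesis of the next section, but is not used
there.

\begin{cor}
The orbit is finite if and only if $G$ is finite, if and only if
$k(x)\cap k(y)\ne k$.
\end{cor}

\begin{proof}
The first equivalence follows from Proposition~\ref{prop:gal}. The fixed field
of $G$ is $k(x)\cap k(y)$. If $G$ is finite, then $x$ is algebraic over this
field, whereas it is transcendental over $k$. Conversely, let
$f\in k(x)\cap k(y)$ with $f\notin k$. Then $x$ and $y$ are algebraic over
$k(f)$, so they have finitely many images under $G$, and $\cO$ is finite.
\end{proof}

\subsection{Orbit sums}

A \emph{$0$-chain} is a finite formal $\C$-linear combination of elements of
$\cO$. For $h\in\C(x,y)$ and $o=\sigma\cdot e$ in $\cO$, put $h_o=\sigma(h)$,
which depends only on $o$. Extending by linearity defines $h_\gamma$ for every
$0$-chain $\gamma$, and
\begin{equation}\label{eq:equiv}
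\sigma(h_\gamma)=h_{\sigma\cdot\gamma}\qquad(\sigma\in G).
\end{equation}
If $h$ is the value of a regular fraction $H$, then $h_{(u,v)}=H(u,v,1/s)$, and
we also write $H_\gamma$ for $h_\gamma$.

\section{Decoupling}\label{sec:dec}

\subsection{The decoupling theorem}

\begin{defi}[Definition~5.7 in \cite{BH}]
A \emph{decoupling of $(x,y)$ in the orbit} is an identity of $0$-chains
$(x,y)=\gamma_x+\gamma_y+\alpha$ in which $\gamma_x$ is fixed by $G_x$,
$\gamma_y$ is fixed by $G_y$, and $H_\alpha=0$ for all $H\in\C(X,t)+\C(Y,t)$.
\end{defi}

Assume that $\cO$ is finite. Let $P_x$ be the linear operator on $0$-chains that
sends each $o\in\cO$ to the average of the pairs $x$-adjacent to $o$, including
$o$ itself. Define $P_y$ in the same way. In the basis $\cO$, these operators
are symmetric idempotent matrices with rational entries. They commute with $G$
by Proposition~\ref{prop:gal}.

The real symmetric matrix $M=P_x+P_y$ is diagonalizable, so its minimal
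polynomial has simple roots. Remove from this polynomial the factor $T$, if
present, and scale the constant term to $1$. The result has the form $1-Tq(T)$
with $q\in\Q[T]$, and
\begin{equation}\label{eq:q}
M\bigl(1-Mq(M)\bigr)=0 .
\end{equation}

\begin{thm}[Decoupling]\label{thm:dec}
If the orbit is finite, then $e=(x,y)$ admits a decoupling in the orbit with
rational coefficients. For any $q\in\Q[T]$ satisfying \eqref{eq:q}, one can take
\[
\gamma_x=q(M)P_x\,e,\qquad \gamma_y=q(M)P_y\,e,\qquad
\alpha=\bigl(1-Mq(M)\bigr)e .
\]
\end{thm}

\begin{proof}
These chains have rational coefficients, and their sum is $e$. The chain $P_xe$
is the average of the pairs with first coordinate $x$, so it is fixed by $G_x$.
Since $q(M)$ commutes with $G$, the chain $\gamma_x$ is fixed by $G_x$ too.
Likewise $\gamma_y$ is fixed by $G_y$.

By \eqref{eq:q} we have $M\alpha=0$. For the standard scalar product on
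$\Q^{\cO}$, this gives
\[
0=\langle M\alpha,\alpha\rangle=\|P_x\alpha\|^2+\|P_y\alpha\|^2,
\]
so $P_x\alpha=P_y\alpha=0$. If $H\in\C(X,t)$, then $H_o$ depends only on the
first coordinate of $o$, whence $H_\alpha=H_{P_x\alpha}=0$. In the same way,
$H_\alpha=H_{P_y\alpha}=0$ for $H\in\C(Y,t)$.
\end{proof}

The linear algebra used here is classical. The matrix $q(M)$ is a generalized
inverse of a sum of two projections, as in the theory of parallel sums
\cite{AD}.

\begin{cor}\label{cor:crit}
A regular fraction $H$ admits a Galois decoupling if and only if $H_\alpha=0$.
In that case $H_{(x,y)}=H_{\gamma_x}+H_{\gamma_y}$, with $H_{\gamma_x}\in k(x)$
and $H_{\gamma_y}\in k(y)$.
\end{cor}

\begin{proof}
Equivalent fractions have the same orbit sums, so the condition is necessary.
For every regular $H$ we have $H_{(x,y)}=H_{\gamma_x}+H_{\gamma_y}+H_\alpha$. By
\eqref{eq:equiv}, the first two terms are fixed by $G_x$ and by $G_y$
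respectively, so they lie in $k(x)$ and in $k(y)$. Hence the condition is
sufficient.
\end{proof}

\subsection{Effective construction}

Let $\tau_x$ be the trace of $\C(x,y)$ over $k(x)$, divided by the degree of
this extension. Define $\tau_y$ in the same way, and view $\tau=\tau_x+\tau_y$
as an operator on $\C(x,y)$. The next statement shows that the polynomial $q$ is
all one needs to know about the orbit.

\begin{cor}\label{cor:tr}
An element $h$ of $\C(x,y)$ lies in $k(x)+k(y)$ if and only if
\[
h=\tau_x\bigl(q(\tau)h\bigr)+\tau_y\bigl(q(\tau)h\bigr).
\]
\end{cor}

\begin{proof}
The condition is clearly sufficient. A trace is a sum of conjugates, so
$(\tau_xh)_e=h_{P_xe}$. By \eqref{eq:equiv}, transitivity and linearity,
$(\tau_xh)_\gamma=h_{P_x\gamma}$ for all $h$ and $\gamma$. The same holds for
$y$, and so $(\tau h)_\gamma=h_{M\gamma}$. Therefore $h-\tau q(\tau)h=h_\alpha$,
which vanishes when $h\in k(x)+k(y)$.
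\end{proof}

\begin{exa}
Suppose that $\cO$ is a Cartesian product, as for the Hadamard models of
\cite{BBMM}. Then $P_xP_y=P_yP_x$ sends $e$ to the average $\omega$ of all the
elements of $\cO$. The eigenvalues of $M$ lie in $\{0,1,2\}$, so we can take
$q=(3-T)/2$. This gives $\gamma_x=P_xe-\omega/2$ and $\gamma_y=P_ye-\omega/2$.
Up to moving $\omega/2$ from one chain to the other, this is the decoupling
found in \cite[Section~5.6.3]{BH}.
\end{exa}

\begin{rem}
The two projections also give a quick proof of the path formula of
\cite[Section~5.4.3]{BH}. Split the boundary map of the graph $\cO$ as
$\partial=\partial^x+\partial^y$ according to the type of the edges, so that
$P_x\partial^x=P_y\partial^y=0$. Take $1$-chains $p^x_o,p^y_o$ such that
$P_x\partial p^x_o=P_x(o-e)$ and $P_y\partial p^y_o=P_y(o-e)$, for instance
paths from $e$ to $o$. Put
\[
\omega=\frac1{|\cO|}\sum_o o,\qquad
\beta_x=-\frac1{|\cO|}\sum_o\partial^yp^x_o,\qquad
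\beta_y=-\frac1{|\cO|}\sum_o\partial^xp^y_o .
\]
Then $P_y\beta_x=0$ and $P_x\beta_x=P_x(e-\omega)$, and symmetrically for
$\beta_y$. If $h=f+g$ with $f\in k(x)$ and $g\in k(y)$, it follows that
$h_{\omega+\beta_x}=f+g_\omega$ and $h_{\beta_y}=g-g_\omega$. As $g_\omega$ is
fixed by $G$, these two orbit sums form a decoupling of $h$.
\end{rem}

\appendix

\section{The degree of the excursion series}\label{app:deg}

We return to the notation of Section~\ref{sec:alg}. By \eqref{eq:ac}, the degree
of $Q(0,0)$ is that of $a$. Put $Z=1/y_0$. Equation \eqref{eq:crit} becomes
\begin{equation}\label{eq:Z}
t=\frac{Z}{2+\lambda Z^3+2Z^4}.
\end{equation}
Thus $Z=2t+\cdots$ lies in $\LL[[t]]$. The right-hand side is a rational
function of degree $4$, so $Z$ has degree $4$ over $\LL(t)$ and over $\C(t)$.
Its other conjugates are $1/y_1$, $1/y_2$ and $1/y_3$.

\begin{lem}\label{lem:laurent}
The elements $g_2$ and $g_3$ belong to $\LL[Z,1/Z]$.
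\end{lem}

\begin{proof}
This ring contains $1/t$ and $y_0$. Dividing $Y^4-Y^3/(2t)+\lambda Y/2+1$ by
$Y-y_0$, we see that it contains the elementary symmetric functions of
$y_1,y_2,y_3$, and that $y_1y_2y_3=Z$ is a unit in it. Now $g_2$ and $g_3$ are
symmetric Laurent polynomials in $y_1,y_2,y_3$ with coefficients in $\LL[1/t]$.
\end{proof}

\begin{lem}\label{lem:conj}
Let $\sigma$ be a $\C(t)$-embedding of $\C(Z,a)$ into $\cP$ such that
$z=\sigma(Z)$ differs from $Z$. Then $\sigma(a^2)\sim\kappa z^6$ with
$\kappa\in\{-4,4/3\}$.
\end{lem}

\begin{proof}
Say $z=1/y_1$. An extension of $\sigma$ to the algebraic closure of $\C(t)$
sends $y_0$ to $y_1$, and hence $\{v_1,v_2,v_3\}$ to $\{v_0,v_2,v_3\}$. By
\eqref{eq:val}, $v_0\sim z^6$, while $v_2$ and $v_3$ have the order of $z^2$. So
the images of the $\varepsilon_i$ have the leading terms of $8z^6$, $-4z^6$ and
$-4z^6$. By \eqref{eq:g}, $\sigma(g_2)\sim16z^{12}$ and
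$\sigma(g_3)\sim-64z^{18}$. Since $\Phi(a)=0$, the series $\sigma(a^2)/z^6$ has
nonnegative valuation, and its constant term $\kappa$ satisfies
\[
0=27\kappa^4-288\kappa^2+512\kappa-256=(\kappa+4)(3\kappa-4)^3.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:notrat}
The series $a^2$ does not belong to $\C(Z)$.
\end{lem}

\begin{proof}
Suppose that it does. By Proposition~\ref{prop:oct} and
Lemma~\ref{lem:laurent}, it is integral over $\C[Z,1/Z]$, so it is a Laurent
polynomial in $Z$. Since $1/y_1$ has negative valuation, Lemma~\ref{lem:conj}
shows that its term of highest degree is $-4Z^6$ or $\frac43Z^6$.

We now compute the coefficient of $Z^6$ by counting walks. Name the steps
$\mathsf A=(-1,-1)$, $\mathsf N=(0,1)$, $\mathsf L=(2,1)$, $\mathsf D=(1,-1)$
and $\mathsf E=(1,0)$. An excursion with $i$ steps $\mathsf L$, $j$ steps
$\mathsf D$ and $l$ steps $\mathsf E$ has $2i+j+l$ steps $\mathsf A$ and
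$i+2j+l$ steps $\mathsf N$, so its length is $4i+4j+3l$. The nonempty excursions
of length at most $5$ are therefore
\[
\mathsf{ENA},\ \mathsf{NEA},\qquad
\mathsf{LNAA},\ \mathsf{NLAA},\ \mathsf{LANA},\ \mathsf{NNDA},\ \mathsf{NDNA}.
\]
Hence $Q(0,0)=1+2\lambda t^3+5t^4+O(t^6)$. By \eqref{eq:Z}, we have
$2t=Z-\frac\lambda2Z^4-Z^5+O(Z^7)$, and so
\[
a=\lambda-2t-4\lambda t^4-10t^5+O(t^7)
 =\lambda-Z+\frac\lambda4Z^4+\frac{11}{16}Z^5+O(Z^7).
\]
The coefficient of $Z^6$ in $a^2$ is thus $-11/8$ for every $\lambda$, a
contradiction.
\end{proof}

\begin{proof}[Proof of the degree in Theorem~\ref{thm:alg}]
We first show that $\Phi$ is irreducible over $\C(Z)$. Let $\theta=\sqrt{-3}$.
From \eqref{eq:g2g3} we obtain
\begin{align*}
\Phi(T)&=(T^2-a^2)\bigl(27T^6+27a^2T^4+(9a^4-18a\delta)T^2+(a^3+\delta)^2\bigr)\\
&=(T-a)(T+a)\bigl((a-\theta T)^3+\delta\bigr)\bigl((a+\theta T)^3+\delta\bigr).
\end{align*}
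By \eqref{eq:ac}, $\delta=216c$ has valuation $-1$, so it is not a cube in
$\C((t))$. The four factors are therefore irreducible over $\C((t))$. The sums
of their roots are respectively $a$, $-a$, $-\theta a$ and $\theta a$.

Let $\Psi$ be the minimal polynomial of $a$ over $\C(Z)\subset\C((t))$. Up to a
constant, it is the product of $T-a$ and of some of the three other factors. So
the sum of its roots is $(m+n\theta)a$, with $m\in\{0,1\}$ and
$n\in\{-1,0,1\}$. This sum lies in $\C(Z)$, and $a$ does not, by
Lemma~\ref{lem:notrat}. Hence $m=n=0$, which leaves $\Psi=T^2-a^2$ or
$\Psi=\Phi/27$. The same lemma excludes the first case. Thus
$[\C(Z,a):\C(t)]=4\cdot8=32$.

By Lemma~\ref{lem:conj}, a $\C(t)$-embedding of $\C(Z,a)$ into the algebraically
closed field $\cP$ that moves $Z$ sends the power series $a$ to a series of
negative valuation. So every embedding that fixes $a$ also fixes $Z$, and
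$\C(t,a)=\C(Z,a)$. Hence $a$ has degree $32$ over $\C(t)$. Its degree over
$\LL(t)$ is at least as large, and it is at most $32$ because $\Phi$ has
coefficients in $\LL(Z)$.
\end{proof}

\end{document}
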